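\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Maximality by orthogonal steps]{Maximal Plurisubharmonic Functions and Orthogonal Steps in Hilbert Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an infinite-dimensional Hilbert space, a $C^2$ plurisubharmonic
function with compact Levi operators is maximal. \AA hag, Czy\.z,
Per\"al\"a and Virtanen obtained this theorem, and a spectral
characterization of local maximality, from the Borwein--Preiss
variational principle. We give short proofs of both results that use
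no variational principle. For the first, we move by mutually
orthogonal steps chosen with the submean inequality, and the theorem
of Pythagoras forces convergence to the boundary. For the second, we
make the steps orthogonal by giving them random signs. We also
exhibit a smooth locally maximal function that is not maximal, which
answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Maximal plurisubharmonic functions go back to work of
Sadullaev~\cite{Sad81} from 1981. On a domain in $\mathbb C^n$, a
$C^2$ plurisubharmonic function $u$ is maximal exactly when its Levi
form is everywhere degenerate. The usual proof of sufficiency
compares $u$ with a competitor $v$ at a maximum point of
$v-u+\varepsilon\|z\|^2$. In a Hilbert space, closed bounded sets may
fail to be compact, and there may be no such point.

Let $\Omega$ be open in a nonzero complex Hilbert space $H$. A
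function $u\in\mathcal{PSH}(\Omega)$ is \emph{maximal} if $v\le u$ on
$G$ whenever $G$ is bounded and open, $\overline G\subset\Omega$, and
$v\in\mathcal{PSH}(G)$ satisfies
\begin{equation}\label{eq:competitor}
\limsup_{G\ni z\to\xi}v(z)\le u(\xi)\qquad(\xi\in\partial G).
\end{equation}
It is \emph{locally maximal} if $\Omega$ is covered by open subsets
on which it is maximal. For $u\in C^2(\Omega)$, we write $L_u(a)$ for
the Levi operator at $a$ and $\sigma(L_u(a))$ for its spectrum. In
2026, \AA hag, Czy\.z, Per\"al\"a and Virtanen proved the next two
theorems, which are the main results of~\cite{ACPV}.

\begin{maintheorem}\label{main:spectral}
A function $u\in\mathcal{PSH}(\Omega)\cap C^2(\Omega)$ is locally
maximal if and only if
\begin{equation}\label{eq:spectral}
\inf\sigma(L_u(a))=0\qquad(a\in\Omega).
\end{equation}
Suppose also that $\sup_{\overline G}|u|<\infty$ whenever $G$ is
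bounded and open and $\overline G\subset\Omega$. Then
\eqref{eq:spectral} holds if and only if $u$ is maximal.
\end{maintheorem}

\begin{maintheorem}\label{main:compact}
If $\dim H=\infty$, then every
$u\in\mathcal{PSH}(\Omega)\cap C^2(\Omega)$ whose Levi operators are
all compact is maximal.
\end{maintheorem}

The proofs in~\cite{ACPV}, which are the only earlier ones we know,
recover a maximum point from the smooth variational principle of
Borwein and Preiss~\cite{BP87}. For Theorem~\ref{main:compact}, the
principle is applied to a perturbation of $\arctan(v-u)$. Undoing the
arctangent adds a term of rank one to the Levi form. This leads to a
criterion on hyperplanes, which is then checked through the essential
spectrum.

We prove both theorems without looking for a maximum point. Near each
point there are directions in which the Levi form of $u$ is at most
$\varepsilon$, and $v-u+\varepsilon\|z\|^2$ satisfies the submean
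inequality in these directions. So we can take a step that does not
decrease this function. If the Levi operators are compact, there are
enough directions to make each step orthogonal to all earlier ones. A
bounded sequence with orthogonal increments converges, and the steps
can become short only at the boundary. This is the entire proof of
Theorem~\ref{main:compact}.

In Theorem~\ref{main:spectral} there may be only one direction at
each point. We then choose the sign of each step by tossing a coin,
so that the steps are orthogonal in $L^2$. Boundedness of $u$ is
needed only for Fatou's lemma. It cannot be omitted:
Example~\ref{ex:counter} gives a negative answer
to~\cite[Question~7.1]{ACPV}.

Several ingredients have a history. Subharmonicity of
$v-u+\varepsilon\|z\|^2$ on a complex line is used
in~\cite[Theorem~4.8]{ACPV}, under the assumption that one direction
serves on all of $G$. Our argument lets the direction vary. Random
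walks whose steps shrink near the boundary are classical; see
Muller~\cite{Mul56}, and compare the work of Baxter~\cite{Bax72} and
Heath~\cite{Hea73} on restricted mean values. Perpendicular steps
force exit from a bounded set in the games of Spencer~\cite{Spe77}
and of Kohn and Serfaty~\cite{KS06}. In the game of Blanc and
Rossi~\cite{BR19} for eigenvalues of the Hessian in $\mathbb R^n$, a
subspace is chosen, then a vector in it, and then a random sign. For
the links between martingale convergence and plurisubharmonic
functions on Banach spaces, see Edgar~\cite{Edg85} and Ghoussoub and
Maurey~\cite{GM89}. No result from these papers is needed below.

Section~2 fixes notation. Section~3 proves the two theorems, and then
recovers the hyperplane criterion of~\cite{ACPV} by the same method.
Section~4 contains the example.

\section{Plurisubharmonic functions}

We collect the standard facts that will be used; see
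Mujica~\cite{Muj86} for background. Subspaces and dimensions are
complex, and $B(a,t)$ is the open ball with center $a$ and radius $t$.

The class $\mathcal{PSH}(\Omega)$ consists of the upper
semicontinuous functions $v:\Omega\to[-\infty,\infty)$, not
identically $-\infty$ on any component, that satisfy the submean
inequality
\[
v(z)\le\frac1{2\pi}\int_0^{2\pi}v(z+e^{i\theta}h)\,d\theta
\]
for every disc $\{z+\lambda h:|\lambda|\le1\}$ in $\Omega$.

Differentiability is meant in the sense of Fr\'echet. For a real
function $u\in C^2(\Omega)$, the Levi operators are the bounded
self-adjoint operators determined by
\begin{equation}\label{eq:levi}
\Delta_\lambda u(z+\lambda h)=4\langle L_u(z+\lambda h)h,h\rangle,
\end{equation}
where $\Delta_\lambda$ is the Laplacian in $\lambda\in\mathbb C$. The
map $L_u$ is continuous in operator norm, $L_{\|\cdot\|^2}=I$, and
$u$ is plurisubharmonic exactly when $L_u\ge0$. As for every bounded
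self-adjoint operator,
\begin{equation}\label{eq:rayleigh}
\inf\sigma(L_u(a))=\inf_{\|h\|=1}\langle L_u(a)h,h\rangle.
\end{equation}

\section{Maximal plurisubharmonic functions}

Throughout this section, $u\in\mathcal{PSH}(\Omega)\cap C^2(\Omega)$.
We begin with the easy half of Theorem~\ref{main:spectral}. The
argument is the usual one, as in~\cite[Theorem~4.3]{ACPV}.

\begin{proposition}\label{prop:necessity}
If $u$ is locally maximal, then \eqref{eq:spectral} holds.
\end{proposition}

\begin{proof}
Otherwise $L_u\ge\delta I$, with $\delta>0$, on a ball $B(a,t)$ whose
closure lies in an open set where $u$ is maximal. The function
$u+\delta(t^2-\|z-a\|^2)$ is plurisubharmonic on this ball, equals
$u$ on its boundary, and exceeds $u$ at $a$. This is a contradiction.
\end{proof}

We use the following notation in all proofs of maximality. Let $G$ be
a nonempty bounded open set with $\overline G\subset\Omega$, let
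$v\in\mathcal{PSH}(G)$ satisfy \eqref{eq:competitor}, and fix
$z_0\in G$ and $\varepsilon>0$. Put $R:=\sup_G\|z\|$ and
\[
f(z):=v(z)-u(z)+\varepsilon(\|z\|^2-R^2)\qquad(z\in G).
\]
Then $f$ is upper semicontinuous, and
\begin{equation}\label{eq:boundary}
\limsup_{G\ni z\to\xi}f(z)\le0\qquad(\xi\in\partial G).
\end{equation}
\emph{It suffices to prove that $f(z_0)\le0$}, since letting
$\varepsilon\searrow0$ then gives $v(z_0)\le u(z_0)$.

\begin{definition}
Let $k\in\{1,2,\infty\}$. We say that $u$ satisfies $(N_k)$ if, for
all $a\in\Omega$ and $\eta>0$, the inequality
$\langle L_u(a)h,h\rangle\le\eta\|h\|^2$ holds on some
$k$-dimensional subspace of $H$.
\end{definition}

The next lemma provides the directions and the lengths of our steps.

\begin{lemma}\label{lem:step}
Assume $(N_k)$. There are a continuous function $r:G\to(0,\infty)$
and $k$-dimensional subspaces $E_z$, $z\in G$, with the following
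property. If $h\in E_z$ and $\|h\|=r(z)$, then $z+h\in G$ and
\begin{equation}\label{eq:mean}
f(z)\le\frac1{2\pi}\int_0^{2\pi}f(z+e^{i\theta}h)\,d\theta
\le\max_\theta f(z+e^{i\theta}h).
\end{equation}
\end{lemma}

\begin{proof}
Call an open ball $B\subset G$ admissible if there is a
$k$-dimensional subspace $E$ such that
\[
\langle L_u(y)h,h\rangle\le\varepsilon\|h\|^2
\qquad(y\in B,\ h\in E).
\]
Let $2r(z)$ be the supremum of the radii of the admissible balls
centered at $z$. It is positive by $(N_k)$ with $\eta=\varepsilon/2$
and the continuity of $L_u$. It is finite since $G$ is bounded. A
ball contained in an admissible ball is admissible, so
$2r(y)\ge2r(z)-\|y-z\|$ for $y,z\in G$. Hence $r$ is continuous.

Let $E_z$ be a subspace that serves for the admissible ball
$B(z,\frac32r(z))$, and take $h\in E_z$ with $\|h\|=r(z)$. By
\eqref{eq:levi}, the function
$\lambda\mapsto\varepsilon\|z+\lambda h\|^2-u(z+\lambda h)$ is
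subharmonic for $|\lambda|<\frac32$. Adding its submean inequality to
that of $v$ gives \eqref{eq:mean}. The maximum exists by upper
semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:compact}]
A compact operator $L_u(a)$ is within $\eta$ of an operator $T$ of
finite rank, and $\langle L_u(a)h,h\rangle\le\eta\|h\|^2$ on the
infinite-dimensional subspace $\ker T$. Thus Lemma~\ref{lem:step}
applies with $k=\infty$.

Starting from $z_0$, we define $z_{n+1}:=z_n+h_n\in G$ recursively.
Since $E_{z_n}$ is infinite-dimensional, it contains a vector $h_n$
of length $r(z_n)$ orthogonal to $h_0,\dots,h_{n-1}$. By
\eqref{eq:mean}, after multiplying $h_n$ by a suitable $e^{i\theta}$
we have $f(z_{n+1})\ge f(z_n)$. The theorem of Pythagoras gives
\[
\sum_{j<n}r(z_j)^2=\sum_{j<n}\|h_j\|^2=\|z_n-z_0\|^2\le4R^2.
\]
Hence $r(z_n)\to0$, and the orthogonal series $\sum h_j$ converges,
so $z_n$ tends to a point $\xi\in\overline G$. As $r$ is continuous
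and positive on $G$, we must have $\xi\in\partial G$. By
\eqref{eq:boundary},
\[
f(z_0)\le\limsup_{n\to\infty}f(z_n)\le0.\qedhere
\]
\end{proof}

When $k$ is finite, the steps cannot in general be made orthogonal in
$H$. Random steps of mean zero, however, are automatically orthogonal
in $L^2$.

\begin{lemma}\label{lem:walk}
Let $r:G\to(0,\infty)$ be continuous. For each $z\in G$, let $\mu_z$
be a finitely supported probability measure of mean zero on
$\{h:\|h\|=r(z),\ z+h\in G\}$. Let $(Z_n)$ be the Markov chain that
starts at $z_0$ and moves from $z$ to $z+h$ with probability
$\mu_z(\{h\})$. Then some subsequence $(Z_{n_j})$ converges almost
surely to a random point of $\partial G$.
\end{lemma}

\begin{proof}
Each $Z_n$ takes finitely many values, so no question of
measurability arises. The increments have conditional mean zero given
the past, and are therefore orthogonal in the Hilbert space
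$L^2(\mathbb P;H)$. Thus
\[
\sum_{j<n}\mathbb E\,r(Z_j)^2
=\sum_{j<n}\mathbb E\|Z_{j+1}-Z_j\|^2
=\mathbb E\|Z_n-z_0\|^2\le4R^2.
\]
It follows that $(Z_n)$ converges in $L^2$, so a subsequence converges
almost surely. It also follows that $\sum_jr(Z_j)^2<\infty$ almost
surely. As before, the limit cannot then lie in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:spectral}]
Assume \eqref{eq:spectral}. We first show that $f(z_0)\le0$ if
$M:=\sup_{\overline G}|u|<\infty$. A complex line meets $G$ in a
bounded planar open set whose boundary lies in $\partial G$. By
\eqref{eq:competitor} and the maximum principle in one variable,
$v\le M$ on $G$. Hence $f\le2M$.

By \eqref{eq:rayleigh}, Lemma~\ref{lem:step} applies with $k=1$.
Pairing opposite points of the circle in the integral in
\eqref{eq:mean}, we find for each $z\in G$ a vector $h_z\in E_z$ of
length $r(z)$ such that
\[
f(z)\le\tfrac12f(z+h_z)+\tfrac12f(z-h_z).
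\]
Apply Lemma~\ref{lem:walk} with $\mu_z$ giving mass $\frac12$ to each
of $\pm h_z$. Then $\mathbb Ef(Z_n)$ is nondecreasing. Since $f$ is
bounded above, Fatou's lemma and \eqref{eq:boundary} give
\[
f(z_0)\le\limsup_{j\to\infty}\mathbb Ef(Z_{n_j})
\le\mathbb E\limsup_{j\to\infty}f(Z_{n_j})\le0.
\]

Thus \eqref{eq:spectral} implies maximality under the boundedness
hypothesis. Every point of $\Omega$ lies in a ball on which $u$ is
bounded, so \eqref{eq:spectral} always implies local maximality. Both
converses follow from Proposition~\ref{prop:necessity}.
\end{proof}

The two main theorems are now proved. Another choice of $\mu_z$
yields the more general criterion~\cite[Theorem~4.6]{ACPV}, from
which Theorem~\ref{main:compact} was first deduced.

\begin{theorem}\label{thm:hyperplane}
Let $\dim H\ge2$. Suppose that
\[
\inf\{\langle L_u(a)h,h\rangle:h\in Y,\ \|h\|=1\}=0
\]
for all $a\in\Omega$ and all closed subspaces $Y$ of codimension one.
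Then $u$ is maximal.
\end{theorem}

\begin{proof}
Given $a$ and $\eta$, choose a unit vector $e_1$, and then a unit
vector $e_2\perp e_1$, with $\langle L_u(a)e_j,e_j\rangle\le\eta/2$.
On their span the Levi form is positive semidefinite with trace at
most $\eta$. Hence $(N_2)$ holds, and we apply Lemma~\ref{lem:step}
with $k=2$.

For $z\in G$, the set
\[
K_z:=\{h\in E_z:\|h\|=r(z),\ f(z+h)\ge f(z)\}
\]
is compact. By \eqref{eq:mean}, it meets every one-dimensional
subspace of $E_z$. If its convex hull did not contain $0$, there
would be $e\in E_z$ with $\operatorname{Re}\langle h,e\rangle>0$ on
$K_z$, and $K_z$ would miss $E_z\cap e^\perp$. So $K_z$ carries a
finitely supported probability measure $\mu_z$ of mean zero. Along
the resulting chain $f$ never decreases. Lemma~\ref{lem:walk} and
\eqref{eq:boundary} give $f(z_0)\le0$.
\end{proof}

\section{An example}

For $k\ge2$ we could keep $f$ from decreasing along each path, but
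for $k=1$ we controlled only its expectation. The following example
shows that the resulting boundedness hypothesis in
Theorem~\ref{main:spectral} cannot be removed.

\begin{example}\label{ex:counter}
Let $H=\mathbb C\oplus L^2(0,\infty)$, and let $\Omega$ be the
half-space $\{(t,y)\in H:\operatorname{Re}t>0\}$. For
$\operatorname{Re}t>0$, define $\phi(t)\in L^2(0,\infty)$ by
\[
\phi(t)(x):=\frac{\sqrt t}{x+t},
\]
with the principal square root. The map $\phi$ is holomorphic,
because the expansion of $(x+t)^{-1}$ in powers of $t-t_0$ converges
in $L^2$ for $|t-t_0|<|t_0|$. From
$x^2+|t|^2\le|x+t|^2\le(x+|t|)^2$ we obtain
\begin{equation}\label{eq:phi}
1\le\|\phi(t)\|^2\le\pi/2.
\end{equation}
On $\Omega$, put
\[
F(t,y):=\frac{y-\phi(t)}{t},\qquad u:=\|F\|^2,\qquad
v(t,y):=\operatorname{Re}\frac1t-1.
\]
Since $F$ is holomorphic, $u$ is smooth and plurisubharmonic, with
$\langle L_u(a)h,h\rangle=\|DF(a)h\|^2$. At $a=(t,y)$ this form
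vanishes for $h=(1,-t\,\partial_tF(a))$. By
Theorem~\ref{main:spectral}, $u$ is locally maximal.

The function $v$ is pluriharmonic. Consider the open set
\[
G:=\{u<v\}
=\bigl\{(t,y)\in\Omega:\|y-\phi(t)\|^2<\operatorname{Re}t-|t|^2\bigr\}.
\]
It contains $(\frac12,\phi(\frac12))$. It is bounded by
\eqref{eq:phi}, since $|t|<1$ and $\|y-\phi(t)\|<1$ on $G$.

We claim that $\overline G\subset\Omega$. Suppose that points
$(t_n,y_n)\in G$ converge to $(t,y)$ with $\operatorname{Re}t=0$. The
inequality defining $G$ forces $t_n\to0$ and $\|y_n-\phi(t_n)\|\to0$.
Hence $\phi(t_n)\to y$ in $L^2$, and $\|y\|\ge1$ by \eqref{eq:phi}.
But $\phi(t_n)(x)\to0$ for every $x>0$, so $y=0$. This contradiction
proves the claim.

By continuity, $v=u$ on $\partial G$, while $v>u$ in $G$. Therefore
$u$ is locally maximal but not maximal in $\Omega$.
\hfill$\Box$
\end{example}

\end{document}
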